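\documentclass[a4paper,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Rq}[Th]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the spatial decay of multi-solitons]{A short proof of the spatial decay of multi-solitons of the gKdV and NLS equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Côte and Friederich showed that multi-solitons of the generalized Korteweg-de Vries equations decay in space, with all their derivatives and uniformly in time: exponentially behind and among the solitons, and faster than any power ahead of them. We give a short proof of this theorem and of its counterpart for the nonlinear Schrödinger equations.

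The only tools are the local conservation of mass and the interpolation of Sobolev norms. The main point is that the mass beyond a rapidly moving cutoff is almost monotone, which replaces an induction over weights and derivatives.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multi-solitons of (gKdV)}

Let $p\ge2$ be an integer. The generalized Korteweg-de Vries equation, for a real-valued function of $(t,x)\in\RR\times\RR$, reads
\begin{equation}\tag{gKdV}\label{gKdV}
\partial_tu+\partial_x(\partial_x^2u+u^p)=0 .
\end{equation}
Its \emph{solitons} are the traveling waves $Q_c(x-ct-x_0)$, where $c>0$, $x_0\in\RR$ and
\[
Q_c(x)=\left(\frac{c\,(p+1)}{2\cosh^2\left(\frac{p-1}{2}\sqrt c\,x\right)}\right)^{\frac1{p-1}}\le Ce^{-\sqrt c\,|x|}.
\]
Given $N\ge1$, speeds $0<c_1<\dots<c_N$ and positions $x_1,\dots,x_N\in\RR$, we set
\[
R_j(t,x):=Q_{c_j}(x-c_jt-x_j),\qquad R:=\sum_{j=1}^NR_j .
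\]

\begin{definition}
An $H^1$ solution $u$ of \eqref{gKdV}, defined for all large $t$, is called a \emph{multi-soliton} with profile $R$ if $\|u(t)-R(t)\|_{H^1}\to0$ as $t\to+\infty$.
\end{definition}

In the integrable cases $p=2,3$, inverse scattering gives such solutions in closed form (see the survey \cite{miura}), and their localization can be read off the formulas. For general $p$ no formula is available, but multi-solitons have been constructed and classified.

\begin{Th}[Martel \cite{martel}; Côte, Martel and Merle \cite{cmm}; Combet \cite{combet}]\label{th:known}
There is exactly one multi-soliton with profile $R$ if $p\le5$, and an $N$-parameter family of them if $p>5$. For each such solution $u$, there are $T_0\ge0$ and $\theta>0$ such that, for every $k\in\NN$, $u\in\mathscr C([T_0,+\infty),H^k(\RR))$ and
\begin{equation}\label{eq:conv}
\forall t\ge T_0,\qquad \|u(t)-R(t)\|_{H^k}\le\lambda_ke^{-\theta t}
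\end{equation}
for some constant $\lambda_k$.
\end{Th}

The norms in \eqref{eq:conv} carry no weight, so this estimate gives no rate of decay as $|x|\to+\infty$ at a fixed time. Starting from Theorem \ref{th:known}, Côte and Friederich obtained such rates. Our purpose is to give a simpler proof of their result.

\begin{Th}[Côte and Friederich {\cite[Theorem 1.4]{cf}}]\label{th:main}
Let $u$ be as in Theorem \ref{th:known} and let $\beta>c_N$. One can find $T_1>0$ and $\kappa>0$, and then constants $C_s$ and $C_{s,n}$ for $s,n\in\NN$, such that the following bounds hold whenever $t\ge T_1$.
\begin{enumerate}
\item \emph{(Exponential decay behind and among the solitons)}
\begin{equation}\label{eq:main1}
\forall x\le\beta t,\qquad |\partial_x^su(t,x)|\le C_s\sum_{j=1}^Ne^{-\kappa|x-c_jt|}.
\end{equation}
\item \emph{(Rapid decay ahead of the solitons)}
\begin{equation}\label{eq:main2}
\forall x>\beta t,\qquad |\partial_x^su(t,x)|\le\frac{C_{s,n}}{(x-\beta t)^n}.
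\end{equation}
\end{enumerate}
\end{Th}

\begin{Rq}\label{rq:kappa}
The proof allows any $0<\kappa<\min\left\{\frac{\sqrt{c_1}}2,\frac{\theta}{\beta-c_1}\right\}$.
\end{Rq}

\begin{Rq}
It also applies when $u^p$ is replaced by a smooth function $f(u)$ with $f(0)=f'(0)=0$, provided \eqref{eq:conv} holds and the $Q_{c_j}$ are $O(e^{-b|x|})$ for all $b<\sqrt{c_1}$. Indeed, the term $\frac{2p}{p+1}u^{p+1}$ in \eqref{eq:flux} becomes $2\left(uf(u)-\int_0^uf\right)$, and we only use that it is $O(|u|^3)$ for bounded $u$.
\end{Rq}

\subsection{Multi-solitons of (NLS)}

The same method handles the nonlinear Schrödinger equation
\begin{equation}\tag{NLS}\label{NLS}
i\partial_tu+\Delta u+|u|^{p-1}u=0,\qquad (t,x)\in\RR\times\RR^d,
\end{equation}
where $d\ge1$ and $p$ is an odd integer with $1<p<1+\frac4{(d-2)_+}$. For $\omega>0$, let $Q_\omega\in H^1(\RR^d)$ be the positive radial solution of $\Delta Q_\omega+Q_\omega^p=\omega Q_\omega$. It is smooth, and each of its derivatives is $O(e^{-\sqrt\omega|x|/2})$; see \cite{bl} and \cite[Section 1.1]{cf21}. Given $\omega_j>0$, $\gamma_j\in\RR$, $x_j\in\RR^d$ and pairwise distinct $v_j\in\RR^d$, for $j=1,\dots,N$, we now set
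\[
R_j(t,x):=Q_{\omega_j}(x-v_jt-x_j)\,e^{i\left(\frac12v_j\cdot x+\left(\omega_j-\frac14|v_j|^2\right)t+\gamma_j\right)},\qquad R:=\sum_{j=1}^NR_j .
\]

\begin{Th}[Merle \cite{merle}; Martel and Merle \cite{mmNLS}; Côte, Martel and Merle \cite{cmm}; Côte and Friederich \cite{cf21}]\label{th:knownNLS}
For some $T_0\ge0$ and $\theta>0$, equation \eqref{NLS} has a solution $u$ which belongs to $\mathscr C([T_0,+\infty),H^k(\RR^d))$ and satisfies \eqref{eq:conv} for every $k\in\NN$.
\end{Th}

The second result that we prove again is the following.

\begin{Th}[Côte and Friederich {\cite[Theorem 1.8]{cf}}]\label{th:NLS}
Let $u$ be any solution as in Theorem \ref{th:knownNLS} and let $\beta>\max_j|v_j|$. To each $\sigma\in\NN^d$ and $n\in\NN$ corresponds a constant $C_{\sigma,n}$ such that, whenever $t\ge T_0$,
\[
\forall |x|>\beta t,\qquad |\partial^\sigma u(t,x)|\le\frac{C_{\sigma,n}}{(|x|-\beta t)^n}.
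\]
\end{Th}

\begin{Rq}
In the remaining region $|x|\le\beta t$, the analogue of \eqref{eq:main1} needs no further work. By \eqref{eq:conv} and the Sobolev embedding, $|\partial^\sigma(u-R)|\le Ce^{-\theta t}\le Ce^{-\frac{\theta}{2\beta}|x-v_1t|}$ there, while $|\partial^\sigma R_j|\le Ce^{-\sqrt{\omega_j}|x-v_jt|/2}$.
\end{Rq}

\begin{Rq}
The nonlinearity does not appear in the mass identity \eqref{eq:fluxNLS}. The proof is therefore the same for $f(|u|^2)u$ with $f$ smooth and real-valued, as long as \eqref{eq:conv} holds and the solitons decay exponentially.
\end{Rq}

\subsection{Earlier work and outline of the argument}

The only other proof of Theorems \ref{th:main} and \ref{th:NLS} that we know of is the original one; see \cite[Section 1.3]{cf} for prior partial results. On the left of the solitons, it uses the monotonicity of the mass due to Martel and Merle \cite{mm}, in the form given by Laurent and Martel \cite{lm} and Friederich \cite{friederich}, followed by an induction on the number of derivatives. On the right, where most of the work lies, it performs weighted energy estimates on every derivative of $u-R$. These feed a triangular induction, in which each new power of the weight costs one derivative.

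\medskip

For both equations, we write $z:=u-R$. Besides the continuity of $u$ with values in each $H^k$, we only retain from \eqref{eq:conv} that
\begin{equation}\tag{H}\label{H}
\sup_{t\ge T_0}\|u(t)\|_{H^k}<+\infty\quad\text{for all }k\in\NN,\qquad\qquad\|z(t)\|_{L^2}\le Ce^{-\theta t}.
\end{equation}
We never differentiate the equation, and we use neither an equation for $z$ nor any estimate of the interactions between solitons. Two observations make this possible.

First, by interpolation with \eqref{H}, all the derivatives of $u$ at a point are bounded by a power of the mass near that point (Lemma \ref{lem:interp}). So only the mass has to be estimated, and the inductions on derivatives disappear.

Second, monotonicity of the mass is also available on the right, if the cutoff moves fast and is followed for a finite time only (Lemma \ref{lem:key}). To estimate the mass lying at distance at least $2V^2$ ahead of the solitons, we move a cutoff towards them at speed $V$, during a time $V$. At the end, the cutoff is still far from the solitons and $z$ has become exponentially small in $V$, so almost no mass lies to its right. On the way, only frequencies $|\xi|\gtrsim\sqrt V$ are fast enough to overtake the cutoff, and by \eqref{H} they carry a mass smaller than any power of $1/V$.

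\medskip

The ingredients are classical. The identity \eqref{eq:flux} is Kato's \cite{kato}. The treatment of the left region is a condensed form of the argument of \cite{mm,lm,friederich,cf}, and that of the solitons region follows \cite{cf}. Interpolation is a standard way of trading regularity for decay in persistence theorems, see for instance Nahas and Ponce \cite{np}. Cutoffs which outrun the group velocity underlie the maximal velocity bounds of Sigal and Soffer in quantum dynamics, see \cite{apss} and the references there. Our contribution is to combine the last two ideas with the convergence in time of $z$. We do not address the exponential decay on the right, which is conjectured in \cite{cf}.

\medskip

Section \ref{sec:left} contains two preliminary lemmas and the proof of \eqref{eq:main1}. Estimate \eqref{eq:main2} is proved in Section \ref{sec:right}, and Theorem \ref{th:NLS} in Section \ref{sec:NLS}. The letter $C$ denotes constants which may depend on $u$ and on the parameters and indices in use, but never on the time and space variables.

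\section{Exponential decay of the (gKdV) multi-solitons}\label{sec:left}

\subsection{Localized masses}

For $a>0$, let
\[
\varphi(x):=\frac1{1+e^{-ax}},\qquad\text{so that}\qquad\varphi'=a\varphi(1-\varphi)=\psi^2,\quad\psi(x):=\frac{\sqrt a}{2\cosh(ax/2)}.
\]
Since $\varphi''=a(1-2\varphi)\varphi'$ and $\varphi'''=a^2\big(1-6\varphi(1-\varphi)\big)\varphi'$, we have
\begin{equation}\label{eq:phi}
|\varphi''|\le a\varphi',\qquad|\varphi'''|\le a^2\varphi',\qquad\varphi\le e^{ax},\qquad1-\varphi\le e^{-ax},\qquad\varphi'\le ae^{-a|x|}.
\end{equation}

In Sections \ref{sec:left} and \ref{sec:right}, $u$ is as in Theorem \ref{th:known} and $a\in(0,\sqrt{c_1})$ is fixed. Note that $u$ is bounded, by \eqref{H}. For $t\ge T_0$ and $y\in\RR$, the masses to the right of $y$, to the left of $y$ and near $y$ are
\begin{gather*}
M_+(t,y):=\int u^2(t,x)\varphi(x-y)\,dx,\qquad M_-(t,y):=\int u^2(t,x)\big(1-\varphi(x-y)\big)\,dx,\\
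m(t,y):=\int u^2(t,x)\varphi'(x-y)\,dx .
\end{gather*}
By the equation, $u$ is $\mathscr C^1$ in time with values in each $H^k$, so these functions are $\mathscr C^1$. For a smooth function $w(x)$, bounded with its derivatives, integration by parts gives
\[
\frac d{dt}\int u^2w=2\int(u_{xx}+u^p)(uw)_x=\int\Big(-3u_x^2+\frac{2p}{p+1}u^{p+1}\Big)w'+\int u^2w'''.
\]
Hence
\begin{equation}\label{eq:M}
\partial_tM_\pm=\pm F,\qquad\partial_yM_\pm=\mp m,\qquad0\le m\le aM_\pm,
\end{equation}
where
\begin{equation}\label{eq:flux}
F(t,y):=\int\Big(-3u_x^2+\frac{2p}{p+1}u^{p+1}\Big)\varphi'(x-y)\,dx+\int u^2\varphi'''(x-y)\,dx .
\end{equation}

The first lemma records what the convergence of $z$ says about these quantities.

\begin{Lem}\label{lem:rough}
For all $t\ge T_0$ and $y\in\RR$,
\begin{align}
\int|R(t,x)|\varphi'(x-y)\,dx&\le C\sum_{j=1}^Ne^{-a|y-c_jt|},\label{eq:R}\\
m(t,y)&\le Ce^{-2\theta t}+C\sum_{j=1}^Ne^{-a|y-c_jt|},\label{eq:m0}\\
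M_-(t,y)&\le Ce^{-2\theta t}+Ce^{-a(c_1t-y)},\label{eq:M-0}\\
M_+(t,y)&\le Ce^{-2\theta t}+Ce^{-a(y-c_Nt)}.\label{eq:M+0}
\end{align}
\end{Lem}

\begin{proof}
Let $w$ be one of $\varphi'$, $1-\varphi$, $\varphi$. It is positive, bounded, and $|w'|\le aw$, so that $w(x-y)\le e^{a|x-c_jt|}w(c_jt-y)$. As $|R_j|\le Ce^{-\sqrt{c_1}|x-c_jt|}$ and $a<\sqrt{c_1}$, we get
\[
\int|R(t,x)|\,w(x-y)\,dx\le C\sum_{j=1}^Nw(c_jt-y).
\]
The four estimates follow from this, \eqref{eq:phi}, \eqref{H} and $u^2\le2z^2+C|R|$.
\end{proof}

The second lemma will give both the pointwise bounds and the control of $F$. We state it in $\RR^d$ in view of Section \ref{sec:NLS}. Until then, it is applied to $v=u(t)$ with $d=1$, $e=1$ and $x_0=y$, in which case $\mu=m(t,y)$.

\begin{Lem}\label{lem:interp}
Let $a>0$, and let $\mathcal B$ be a set of functions which is bounded in $H^k(\RR^d)$ for every $k$. Given $\sigma\in\NN^d$ and $\gamma\in(0,1)$, there is $C>0$ such that for all $v\in\mathcal B$, all $x_0\in\RR^d$ and all unit vectors $e\in\RR^d$,
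\[
|\partial^\sigma v(x_0)|^2+\int\big(|v|^2+|\nabla v|^2\big)\varphi'\big(e\cdot(x-x_0)\big)\,dx\le C\mu^\gamma,
\]
where $\mu:=\int|v|^2\varphi'\big(e\cdot(x-x_0)\big)\,dx$.
\end{Lem}

\begin{proof}
Let $\chi(x):=\psi(e\cdot(x-x_0))$ and $g:=\chi v$, so that $\|g\|_{L^2}^2=\mu$. The function $\psi$ and its derivatives are bounded, so $g$ is bounded in every Sobolev space, uniformly in $v$, $x_0$ and $e$. With $r:=|\sigma|+d$, Hölder's inequality on the Fourier side gives
\[
\|g\|_{H^r}^2\le\|g\|_{L^2}^{2\gamma}\,\|g\|_{H^{r/(1-\gamma)}}^{2(1-\gamma)}\le C\mu^\gamma .
\]
The Leibniz rule for $v=g/\chi$ at the point $x_0$ and the Sobolev embedding yield $|\partial^\sigma v(x_0)|\le C\|g\|_{H^r}$. Finally $|\nabla\chi|\le\frac a2\chi$, so $\chi|\nabla v|\le|\nabla g|+\frac a2|g|$ and the integral is at most $C\|g\|_{H^1}^2$.
\end{proof}

\subsection{Behind the slowest soliton}

\begin{Prop}\label{prop:left}
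Let $0<\kappa<a/2$. There is $T_1>T_0$ such that for all $s\in\NN$ and $t\ge T_1$,
\[
\forall x\le c_1t,\qquad|\partial_x^su(t,x)|\le C_se^{-\kappa(c_1t-x)}.
\]
\end{Prop}

\begin{proof}
Fix $\alpha\in(a^2,c_1)$. Since $u$ is bounded, $|u|^{p+1}\le C|u|^3\le C\|z\|_{L^\infty}u^2+C|R|$. We drop the term $-3u_x^2$ in \eqref{eq:flux} and use \eqref{eq:phi} and \eqref{eq:R} to obtain
\[
F(t,y)\le\big(a^2+C\|z(t)\|_{L^\infty}\big)\,m(t,y)+Ce^{-a(c_1t-y)}.
\]
By \eqref{H}, $\|z\|_{L^\infty}^2\le\|z\|_{L^2}\|z_x\|_{L^2}\to0$, so the factor of $m$ is at most $\alpha$ for $t$ larger than or equal to some $T_1>T_0$. For $t\ge T_1$, $y\in\RR$ and $\tau\ge0$, \eqref{eq:M} then gives
\[
\frac d{d\tau}M_-(t+\tau,y+\alpha\tau)=(\alpha m-F)(t+\tau,y+\alpha\tau)\ge-Ce^{-a(c_1t-y)}e^{-a(c_1-\alpha)\tau}.
\]
Moreover $M_-(t+\tau,y+\alpha\tau)\to0$ as $\tau\to+\infty$, by \eqref{eq:M-0}. Integrating over $\tau\ge0$, we find
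\[
m(t,y)\le aM_-(t,y)\le Ce^{-a(c_1t-y)},
\]
and Lemma \ref{lem:interp} with $\gamma=2\kappa/a$ concludes the proof.
\end{proof}

\subsection{Among the solitons}

\begin{Prop}\label{prop:mid}
Let $\beta>c_N$, $b:=\min\left\{a,\frac{2\theta}{\beta-c_1}\right\}$ and $0<\kappa<b/2$. For all $s\in\NN$ and $t\ge T_0$,
\[
\forall x\in[c_1t,\beta t],\qquad|\partial_x^su(t,x)|\le C_s\sum_{j=1}^Ne^{-\kappa|x-c_jt|}.
\]
\end{Prop}

\begin{proof}
In this region $b|x-c_1t|\le2\theta t$, so \eqref{eq:m0} gives $m(t,x)\le C\max_je^{-b|x-c_jt|}$. Apply Lemma \ref{lem:interp} with $\gamma=2\kappa/b$.
\end{proof}

Given $\kappa$ as in Remark \ref{rq:kappa}, choose $a\in(2\kappa,\sqrt{c_1})$. Propositions \ref{prop:left} and \ref{prop:mid} then prove \eqref{eq:main1}.

\section{Rapid decay of the (gKdV) multi-solitons ahead of the fastest soliton}\label{sec:right}

Since $x-c_Nt\ge x-\beta t$, the next statement implies \eqref{eq:main2}, and so completes the proof of Theorem \ref{th:main}.

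\begin{Prop}\label{prop:right}
For all $s,n\in\NN$ and $t\ge T_0$,
\[
\forall x>c_Nt,\qquad|\partial_x^su(t,x)|\le\frac{C_{s,n}}{(x-c_Nt)^n}.
\]
\end{Prop}

\subsection{The main step: a rapidly moving cutoff}

We isolate the argument in a calculus lemma, which will serve for both equations.

\begin{Lem}\label{lem:key}
Let $A,a,\theta>0$, $c,T_0\ge0$ and $k\ge1$. Let $M$ be a $\mathscr C^1$ function on $[T_0,+\infty)\times\RR$ such that $m:=-\partial_yM$ is nonnegative and
\begin{equation}\label{eq:hyp}
\partial_tM\ge-A\,m^{\frac k{k+1}},\qquad M(t,y)\le Ae^{-2\theta t}+Ae^{-a(y-ct)}.
\end{equation}
Then, with a constant $C$ depending only on $A,a,\theta,c$ and $k$,
\[
\forall t\ge T_0,\ \forall y>ct,\qquad M(t,y)\le C(y-ct)^{-\frac{k-1}2}.
\]
\end{Lem}

\begin{proof}
Write $y=ct+2V^2$ with $V>0$. For $\tau\ge0$,
\[
\frac d{d\tau}M(t+\tau,y-V\tau)=Vm+\partial_tM\ge Vm-A\,m^{\frac k{k+1}}\ge-A^{k+1}V^{-k}.
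\]
For the last inequality, note that $Vm\ge Am^{\frac k{k+1}}$ if $m\ge(A/V)^{k+1}$, and that $Am^{\frac k{k+1}}\le A^{k+1}V^{-k}$ otherwise. Integrating over $0\le\tau\le V$ and using the second bound in \eqref{eq:hyp}, we obtain
\[
M(t,y)\le M(t+V,ct+V^2)+A^{k+1}V^{1-k}\le Ae^{-2\theta V}+Ae^{-aV(V-c)}+A^{k+1}V^{1-k}.
\]
The right-hand side is at most $CV^{1-k}$ for all $V>0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:right}}

Let $k:=8n+1$. By \eqref{eq:flux}, \eqref{eq:phi}, the boundedness of $u$ and Lemma \ref{lem:interp},
\[
|\partial_tM_+|=|F|\le C\int(u^2+u_x^2)\,\varphi'(x-y)\,dx\le C\,m^{\frac k{k+1}}.
\]
Together with \eqref{eq:M+0}, this shows that Lemma \ref{lem:key} applies to $M_+$ with $c=c_N$. Thus, for $t\ge T_0$ and $x>c_Nt$,
\[
m(t,x)\le aM_+(t,x)\le C(x-c_Nt)^{-4n}.
\]
Lemma \ref{lem:interp} with $\gamma=1/2$ now gives $|\partial_x^su(t,x)|\le C\,m(t,x)^{1/4}\le C(x-c_Nt)^{-n}$. \qed

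\section{The case of the (NLS) multi-solitons}\label{sec:NLS}

We prove Theorem \ref{th:NLS} by applying Lemma \ref{lem:key} to the mass in a half-space. Let $c:=\max_j|v_j|$, and define $\varphi$ as before with some $0<a<\min_j\sqrt{\omega_j}$. For a unit vector $e\in\RR^d$, set
\[
M(t,y):=\int_{\RR^d}|u(t,x)|^2\varphi(e\cdot x-y)\,dx,\qquad m(t,y):=\int_{\RR^d}|u(t,x)|^2\varphi'(e\cdot x-y)\,dx .
\]
Again $M$ is $\mathscr C^1$, and $0\le m=-\partial_yM\le aM$. All the constants below are independent of $e$.

Fix $\sigma\in\NN^d$ and $n\in\NN$, and let $k:=8n+1$. From $\partial_t|u|^2=-2\operatorname{div}\operatorname{Im}(\bar u\nabla u)$, we get
\begin{equation}\label{eq:fluxNLS}
\partial_tM=2\int_{\RR^d}\operatorname{Im}(\bar u\,e\cdot\nabla u)\,\varphi'(e\cdot x-y)\,dx .
\end{equation}
Hence, by Lemma \ref{lem:interp} with $x_0=ye$,
\[
|\partial_tM|\le\int_{\RR^d}\big(|u|^2+|\nabla u|^2\big)\varphi'(e\cdot x-y)\,dx\le C\,m^{\frac k{k+1}}.
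\]
Next, $\varphi(e\cdot x-y)\le e^{a|x-v_jt|}e^{-a(y-ct)}$ by \eqref{eq:phi}, and $|R_j|^2\le Ce^{-\sqrt{\omega_j}|x-v_jt|}$. Therefore
\[
M(t,y)\le2\|z(t)\|_{L^2}^2+2N\sum_{j=1}^N\int_{\RR^d}|R_j|^2\varphi(e\cdot x-y)\,dx\le Ce^{-2\theta t}+Ce^{-a(y-ct)}.
\]
So \eqref{eq:hyp} holds, and Lemma \ref{lem:key} gives $m(t,y)\le C(y-ct)^{-4n}$ for $t\ge T_0$ and $y>ct$.

Finally, given $t\ge T_0$ and $|x|>\beta t$, take $e=x/|x|$ and $y=|x|$. Lemma \ref{lem:interp} with $x_0=x$ and $\gamma=1/2$ yields
\[
|\partial^\sigma u(t,x)|\le C\,m(t,|x|)^{1/4}\le\frac C{(|x|-ct)^n}\le\frac C{(|x|-\beta t)^n},
\]
which is the statement of Theorem \ref{th:NLS}. \qed

\end{document}
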